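\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\newtheorem*{blankdfn}{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\HOM}{\mathbb{H}\mathrm{om}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Affine Functionals on Convex Sets Associated to $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a separable unital $C^*$-algebra and let $M$ be a separable McDuff II$_1$-factor. We give a short, self-contained proof of Atkinson's theorem that $\HOM_w(\A,M)$ can be identified with a closed, bounded, convex subset of a separable Banach space. The embedding is evaluation on the affine $1$-Lipschitz functionals. There are enough of these because a convex $1$-Lipschitz function that is minimal subject to its value at one point must be affine. The embedding is isometric for the $\|\cdot\|_1$-version of the usual metric. For the usual metric itself, no affine isometry exists in general.

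\smallskip
\noindent\textbf{Keywords.} $C^*$-algebra, McDuff factor, approximate unitary equivalence, convex-like structure, affine functional.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem of S. Atkinson's paper \cite{atk}. That theorem concerns a separable counterpart of N. Brown's space $\HOM(N,R^\mathcal{U})$ from \cite{brown}, defined as follows.

\begin{blankdfn}
Let $\A$ be a unital $C^*$-algebra and $N$ a II$_1$-factor. For unital $*$-homomorphisms $\pi,\rho:\A\to N$, write $\pi\sim\rho$ if some sequence of unitaries $u_k\in N$ satisfies $\|\pi(a)-u_k\rho(a)u_k^*\|_2\to0$ for all $a\in\A$. This relation is \emph{weak approximate unitary equivalence}. The set of its classes $[\pi]$ is $\HOM_w(\A,N)$, and it carries the topology of pointwise $\|\cdot\|_2$-convergence of suitable representatives.
\end{blankdfn}

Suppose that the target $M$ is McDuff, so that $M\cong M\otimes R$ with $R$ the hyperfinite II$_1$-factor. Atkinson forms $t[\pi]+(1-t)[\rho]$ by carrying $\pi\otimes p+\rho\otimes(1-p)$ back to $M$, where $p\in R$ is a projection of trace $t$. His theorem \cite[Theorem 2.9]{atk} says that these are the convex combinations of an actual convex set.

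\begin{mainthm}
Let $\A$ be a separable unital $C^*$-algebra and $M$ a separable McDuff II$_1$-factor. Then $\HOM_w(\A,M)$ is affinely homeomorphic to a closed, bounded, convex subset of a separable Banach space.
\end{mainthm}

The proof in \cite{atk} goes through Brown's axioms for a convex-like structure \cite[Definition 2.1]{brown} and then invokes the embedding theorem of Capraro and Fritz \cite[Theorem 9]{capfri}. They derive a cancellation law from the axioms, use Stone's theorem \cite{stone} to build a vector space, prove that the metric is translation invariant, extend it to a norm, and complete. Thuan's independent proof \cite{thuan} establishes a metric cancellation law, builds a vector space and a metric cone, and finishes with R{\aa}dstr\"om's embedding theorem. For ultrapower targets, Brown and Capraro \cite{brocap} obtain a Banach space from the Grothendieck group of a cancellative semigroup.

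We need no cancellation law, and we build neither a vector space nor a norm. Evaluation on the affine $1$-Lipschitz functionals is automatically an affine map into an $\ell^\infty$-space, so the only issue is whether these functionals detect distances. Lemma \ref{norming} shows that they do: starting from the distance to a point $y$, decrease it as far as possible among convex $1$-Lipschitz functions while keeping its value at a point $x$. The result is affine. This one argument replaces all the steps of \cite{capfri} listed above. The operator algebraic part also becomes shorter, because the criterion \eqref{criterion} describes convex combinations without reference to an isomorphism $M\otimes R\cong M$, and so no such isomorphisms have to be compared.

The two devices behind the embedding are borrowed. Obtaining linearity from minimality is a classical way to prove the Hahn--Banach theorem; see K\"onig \cite{konig} and Simons \cite{simons}. The closest abstract results we know are Rod\'e's theorem \cite{rode} and the support theorems of Olbry\'s and P\'ales \cite{olbpal} for mutually distributive operations. The evaluation map was used by Hitzelberger and Lytchak \cite{hitlyt}, who \emph{assume} that affine functions separate points. What we add is that the minimization can be carried out within the $1$-Lipschitz functions, where it produces the functionals that the evaluation map needs. We use no result from any of these papers, only Zorn's lemma and textbook facts about II$_1$-factors.

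The metric requires some care. In \cite{atk}, Brown's axioms are asserted for a metric $d$ defined from $\|\cdot\|_2$. The metric compatibility axiom fails for $d$, already when $\A=\mathbb{C}^2$ (Example \ref{root}). We use instead the corresponding metric $\delta$ defined from $\|\cdot\|_1$. It has the same topology and the same Cauchy sequences as $d$, our embedding is isometric for it, and all of Brown's axioms hold for it.

The sections are arranged as follows. \textbf{\S\ref{prelim} Preliminaries:} We define the metrics and the convex combinations and prove the rules for computing with them. \textbf{\S\ref{analysis} Convex Analysis:} We produce the affine functionals, deduce the theorem, and give the example just mentioned. \textbf{\S\ref{questions} Open Questions:} We ask for an explicit form of the functionals.

\section{Preliminaries}\label{prelim}

From now on $\A$ is a separable unital $C^*$-algebra, $N$ is a separable II$_1$-factor, and $M$ is a separable McDuff II$_1$-factor. All $*$-homomorphisms are unital. The tracial state of any II$_1$-factor is written $\tau$, and $\|b\|_1=\tau(|b|)$. A \emph{partition} is a finite family of projections, possibly zero, with sum $1$. Recall that $R$ contains a partition with any prescribed nonnegative traces of sum $1$, and that it is unique up to unitary conjugacy.

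\begin{dfn}
Fix contractions $a_1,a_2,\dots$ that generate $\A$. For $*$-homomorphisms $\pi,\rho:\A\to N$ put
\[
D(\pi,\rho)=\sum_{n\ge1}4^{-n}\|\pi(a_n)-\rho(a_n)\|_1,\qquad
\delta(\pi,\rho)=\inf_{u\in\mathcal{U}(N)}D(\pi,u\rho u^*).
\]
The metric of \cite{brown} and \cite{atk} is
\[
d(\pi,\rho)=\inf_{u\in\mathcal{U}(N)}\Big(\sum_{n\ge1}4^{-n}\|\pi(a_n)-u\rho(a_n)u^*\|_2^2\Big)^{1/2}.
\]
\end{dfn}

\noindent If $\|b\|\le2$, then $\frac12\|b\|_2^2\le\|b\|_1\le\|b\|_2$. With the Cauchy--Schwarz inequality this gives
\begin{equation}\label{compare}
\tfrac12 d^2\le\delta\le d.
\end{equation}
Isomorphisms of the target preserve the trace, so they preserve $\delta$.

\begin{prop}\label{polish}
The function $\delta$ defines a bounded, complete, separable metric on $\HOM_w(\A,N)$ that induces its topology.
\end{prop}

\begin{proof}
For any sequence of $*$-homomorphisms $\pi_k:\A\to N$, the elements $a$ for which $(\pi_k(a))_k$ is $\|\cdot\|_2$-Cauchy form a unital $C^*$-subalgebra, and on it the limit is a $*$-homomorphism into $N$. Hence $D$ is a complete metric on the set of $*$-homomorphisms, and $D$-convergence is pointwise $\|\cdot\|_2$-convergence. This metric is bounded by $1$. It is separable because $\pi\mapsto(4^{-n}\pi(a_n))_n$ is an isometry into $\ell^1(\mathbb{N},L^1(N))$.

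Unitary conjugation preserves $D$, so $\delta$ is a pseudometric, and $\delta(\pi,\rho)=0$ exactly when $\pi\sim\rho$. The resulting metric on classes induces the stated topology, and it is bounded and separable since $\delta\le D$. Finally, any Cauchy sequence has a subsequence $[\pi_k]$ with $\delta(\pi_k,\pi_{k+1})<2^{-k}$. Conjugating $\pi_2,\pi_3,\dots$ in turn, we arrange that $D(\pi_k,\pi_{k+1})<2^{-k}$, and then $\pi_k$ converges.
\end{proof}

\subsection{Convex Structure}

Following \cite{atk}, call an isomorphism $\sigma:M\otimes R\to M$ \emph{regular} if the map $m\mapsto\sigma(m\otimes1)$ is $\sim\id_M$.

To see that one exists, write $M=N\otimes R$ and $R=\bigotimes_{j\ge1}\mathbb{M}_2$. Let $\epsilon:R\otimes R\to R$ place the first copy of $R$ in the odd tensor legs and the second in the even legs, and put $\sigma=\id_N\otimes\epsilon$. Choose a unitary $u_k\in R$ that permutes the first $2k$ legs and sends leg $j$ to leg $2j-1$ for $j\le k$. Then $\sigma(m\otimes1)=(1\otimes u_k)m(1\otimes u_k)^*$ for $m\in N\otimes\mathbb{M}_2^{\otimes k}$. These subalgebras increase and have $\|\cdot\|_2$-dense union, so $\sigma$ is regular.

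\begin{dfn}[{\cite[Definition 2.7]{atk}}]\label{combo}
Let $[\pi_1],\dots,[\pi_n]\in\HOM_w(\A,M)$, and let $t_1,\dots,t_n\ge0$ have sum $1$. Take a regular isomorphism $\sigma$ and a partition $\{p_i\}$ in $R$ with $\tau(p_i)=t_i$, and set
\[
\sum_i t_i[\pi_i]=\Big[\sigma\circ\sum_i\pi_i\otimes p_i\Big].
\]
\end{dfn}

\begin{prop}\label{rules}
This class depends only on the $t_i$ and the $[\pi_i]$. Moreover, convex combinations in $\HOM_w(\A,M)$ obey the following rules.
\begin{enumerate}
\item Terms may be reordered, terms of weight zero may be dropped, and terms involving the same point may be merged. Also $1x=x$.
\item $\delta\big(\sum_it_ix_i,\sum_it_iy_i\big)\le\sum_it_i\,\delta(x_i,y_i)$.
\item $\sum_it_i\big(\sum_js_{ij}x_{ij}\big)=\sum_{i,j}t_is_{ij}\,x_{ij}$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $\gamma:\A\to M$ satisfies $\gamma\sim\sigma\circ(\gamma\otimes1)$ by regularity. Since $\sigma$ is an isomorphism, it follows that
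\begin{equation}\label{criterion}
[\gamma]=\sum_it_i[\pi_i]\quad\Longleftrightarrow\quad\gamma\otimes1\sim\sum_i\pi_i\otimes p_i.
\end{equation}
So the choice of $\sigma$ does not matter. Neither does the choice of partition, as any two are unitarily conjugate.

Now let $\pi_i,\rho_i:\A\to N$ have any target $N$. If the $u_i\in N$ are unitaries, so is $\sum_iu_i\otimes p_i$; and $\|\sum_ib_i\otimes p_i\|_1=\sum_it_i\|b_i\|_1$ for all $b_i\in N$. Therefore
\begin{equation}\label{blocks}
\delta\Big(\sum_i\pi_i\otimes p_i,\sum_i\rho_i\otimes p_i\Big)\le\sum_it_i\,\delta(\pi_i,\rho_i).
\end{equation}
With $N=M$, this shows that the choice of representatives does not matter, and it proves (2). Statement (1) can be read off from \eqref{criterion}.

For (3), write $x_{ij}=[\pi_{ij}]$, $\sum_js_{ij}x_{ij}=[\gamma_i]$ and $\sum_it_i[\gamma_i]=[\gamma]$. For each $i$ take a partition $\{q_{ij}\}_j$ in $R$ with traces $s_{ij}$. In $M\otimes R\otimes R$ we have
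\[
\gamma\otimes1\otimes1\sim\sum_i\gamma_i\otimes1\otimes p_i\sim\sum_{i,j}\pi_{ij}\otimes q_{ij}\otimes p_i.
\]
The first relation is \eqref{criterion} for $\gamma$, with a middle tensor factor inserted. The second is \eqref{criterion} for each $\gamma_i$, combined with \eqref{blocks} for $N=M\otimes R$. Apply $\id_M\otimes\epsilon$. The projections $\epsilon(q_{ij}\otimes p_i)$ form a partition in $R$ with traces $t_is_{ij}$, so \eqref{criterion} gives (3).
\end{proof}

\section{Convex Analysis}\label{analysis}

Write $X=\HOM_w(\A,M)$, with the metric $\delta$. For $w\in X$ and $0<t<1$ consider the map
\[
h_{w,t}:X\to X,\qquad h_{w,t}(z)=tz+(1-t)w.
\]
By Proposition \ref{rules}, for $z,z'\in X$ and $0<s<1$,
\begin{gather}
h_{w,t}(w)=w,\qquad h_{w,t}(z)=h_{z,1-t}(w),\label{H1}\\
h_{w,t}\big(sz+(1-s)z'\big)=s\,h_{w,t}(z)+(1-s)\,h_{w,t}(z'),\label{H2}\\
\delta\big(h_{w,t}(z),h_{w,t}(z')\big)\le t\,\delta(z,z').\label{H3}
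\end{gather}
Indeed, \eqref{H1} is rule (1), \eqref{H3} is rule (2), and by rules (1) and (3) both sides of \eqref{H2} equal $ts\,z+t(1-s)\,z'+(1-t)\,w$.

\subsection{Affine Functionals}

A function $f:X\to\mathbb{R}$ is \emph{convex} if
\[
f\big(tz+(1-t)w\big)\le tf(z)+(1-t)f(w)
\]
for all $z,w\in X$ and $0<t<1$, and \emph{affine} if equality always holds.

\begin{lem}\label{norming}
For all $x,y\in X$ there is an affine $1$-Lipschitz function $f:X\to\mathbb{R}$ with $f(x)-f(y)=\delta(x,y)$.
\end{lem}

\begin{proof}
Let $\mathcal{C}$ be the set of convex $1$-Lipschitz functions $f$ with $f(x)=\delta(x,y)$ and $f(y)\le0$, ordered pointwise. It contains $\delta(\cdot,y)$, since \eqref{H1} and \eqref{H3} give
\begin{align*}
\delta(h_{w,t}(z),y)&\le\delta\big(h_{w,t}(z),h_{w,t}(y)\big)+\delta\big(h_{y,1-t}(w),h_{y,1-t}(y)\big)\\
&\le t\,\delta(z,y)+(1-t)\,\delta(w,y).
\end{align*}
Every member of $\mathcal{C}$ is bounded below by $\delta(x,y)-\delta(x,\cdot)$. So the pointwise infimum of a nonempty chain in $\mathcal{C}$ is finite, and it again belongs to $\mathcal{C}$. By Zorn's lemma, $\mathcal{C}$ has a minimal element $f$.

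For $w\in X$ and $0<t<1$ define
\[
f_{w,t}(z)=\frac{f(h_{w,t}(z))-(1-t)f(w)}{t}.
\]
This function is convex by \eqref{H2} and $1$-Lipschitz by \eqref{H3}, and $f_{w,t}\le f$ because $f$ is convex. Minimality therefore gives
\begin{equation}\label{rigid}
f_{w,t}(x)=f(x)\quad\Longrightarrow\quad f_{w,t}=f.
\end{equation}

We apply \eqref{rigid} twice. Its hypothesis holds for $w=x$ and every $t$, because $h_{x,t}(x)=x$. Thus $f_{x,1-t}=f$, and evaluating at an arbitrary point $w$ yields
\[
f\big(tx+(1-t)w\big)=tf(x)+(1-t)f(w).
\]
This is the hypothesis of \eqref{rigid} for that $w$. Hence $f_{w,t}=f$ for all $w$ and $t$, which says that $f$ is affine. Finally $f(x)-f(y)\ge\delta(x,y)$ because $f\in\mathcal{C}$, and equality holds because $f$ is $1$-Lipschitz.
\end{proof}

\subsection{The Embedding}

\begin{thm}\label{main}
There are a separable real Banach space $E$ and a map $J:\HOM_w(\A,M)\to E$ with closed, bounded, convex image such that
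\[
J\Big(\sum_it_ix_i\Big)=\sum_it_iJ(x_i)\qquad\text{and}\qquad\|J(x)-J(y)\|=\delta(x,y)
\]
for all convex combinations and all $x,y$. In particular,
\[
\tfrac12d(x,y)^2\le\|J(x)-J(y)\|\le d(x,y),
\]
so $J$ is an affine homeomorphism onto its image, and $(\HOM_w(\A,M),\delta)$ is a convex-like structure in the sense of \cite[Definition 2.1]{brown}.
\end{thm}

\begin{proof}
We may assume that $X$ has a point $x_0$. Let $\mathcal{F}$ be the set of affine $1$-Lipschitz functions on $X$ that vanish at $x_0$. Since $|f(x)|\le\delta(x,x_0)$ for $f\in\mathcal{F}$, we can define
\[
J:X\to\ell^\infty(\mathcal{F}),\qquad J(x)=(f(x))_{f\in\mathcal{F}}.
\]
This map preserves convex combinations of two points, hence all convex combinations by Proposition \ref{rules} and induction. So $J(X)$ is convex. The map is $1$-Lipschitz, and Lemma \ref{norming}, with $f(x_0)$ subtracted from $f$, shows that it is isometric. By Proposition \ref{polish}, $J(X)$ is bounded, separable and complete, hence closed. Let $E$ be its closed linear span. The inequalities are \eqref{compare}, and Brown's axioms hold in every closed, bounded, convex subset of a Banach space.
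\end{proof}

\begin{rmk}
Lemma \ref{norming} uses only \eqref{H1}--\eqref{H3}, and these follow from Brown's axioms in the same way as from Proposition \ref{rules}. So this section also proves the theorem of Capraro and Fritz, that every convex-like structure is affinely isometric to a closed convex subset of a Banach space.
\end{rmk}

The next example shows that $\delta$ cannot be replaced by $d$ in the theorem.

\begin{exmpl}\label{root}
Let $\A=\mathbb{C}^2$ and $e=(1,0)$, with any generating contractions $a_n=(\alpha_n,\beta_n)$. Put $c=(\sum_n4^{-n}|\alpha_n-\beta_n|^2)^{1/2}>0$. Let $x_0$ and $x_1$ be the classes of the $*$-homomorphisms sending $e$ to $0$ and to $1$, respectively. Then $x_t=tx_1+(1-t)x_0$ has a representative sending $e$ to a projection $q$ of trace $t$, and
\[
d(x_t,x_0)=c\,\|q\|_2=c\sqrt{t}.
\]
For $0<t<1$ this exceeds $t\,d(x_1,x_0)=ct$, contrary to the metric compatibility axiom. Any affine map $J'$ into a normed space satisfies $\|J'(x_t)-J'(x_0)\|=t\,\|J'(x_1)-J'(x_0)\|$. So no such map is isometric, or even bi-Lipschitz, for $d$, and the exponent $2$ in Theorem \ref{main} cannot be lowered.
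\end{exmpl}

\section{Open Questions}\label{questions}

The obvious affine functionals $[\pi]\mapsto\operatorname{Re}\tau(\pi(a))$ do not separate the points of $\HOM_w(\A,M)$ in general \cite[\S3.2]{atk}. Those of Lemma \ref{norming} do, but they come from Zorn's lemma. We do not know the answer to the following.

\begin{qn}
Is there a family of affine $1$-Lipschitz functionals, given by an explicit formula in $\A$ and $M$, such that $\delta(x,y)=\sup_f\,(f(x)-f(y))$ for all $x,y\in\HOM_w(\A,M)$?
\end{qn}

\begin{thebibliography}{99}

\bibitem{atk} S. Atkinson, \emph{Convex sets associated to $C^*$-algebras}, J. Funct. Anal. \textbf{271} (2016). Statements and numbering here refer to the preprint arXiv:1509.00822.

\bibitem{brown} N. P. Brown, \emph{Topological dynamical systems associated to II$_1$-factors}, Adv. Math. \textbf{227} (2011), 1665--1699; arXiv:1010.1214.

\bibitem{brocap} N. P. Brown and V. Capraro, \emph{Groups associated to II$_1$-factors}, J. Funct. Anal. \textbf{264} (2013), 493--507.

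\bibitem{capfri} V. Capraro and T. Fritz, \emph{On the axiomatization of convex subsets of Banach spaces}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2127--2135; arXiv:1105.1270.

\bibitem{hitlyt} P. Hitzelberger and A. Lytchak, \emph{Spaces with many affine functions}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2263--2271; arXiv:math/0511583.

\bibitem{konig} H. K\"onig, \emph{\"Uber das von Neumannsche Minimax-Theorem}, Arch. Math. \textbf{19} (1968), 482--487.

\bibitem{olbpal} A. Olbry\'s and Zs. P\'ales, \emph{Support theorems in abstract settings}, Publ. Math. Debrecen \textbf{93} (2018); arXiv:1710.02697.

\bibitem{rode} G. Rod\'e, \emph{Eine abstrakte Version des Satzes von Hahn--Banach}, Arch. Math. \textbf{31} (1978), 474--481.

\bibitem{simons} S. Simons, \emph{From Hahn--Banach to Monotonicity}, 2nd ed., Lecture Notes in Math. 1693, Springer, 2008.

\bibitem{stone} M. H. Stone, \emph{Postulates for the barycentric calculus}, Ann. Mat. Pura Appl. \textbf{29} (1949), 25--30.

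\bibitem{thuan} N. T. Thuan, \emph{An approach for metric space with a convex combination operation and applications}, arXiv:1501.06049.

\end{thebibliography}

\end{document}
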